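# Exact Universal Scaling of Time Quasilattices in Dissipative Dynamical Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

**We derive the exact law by which time quasilattices are approached in one-dimensional dissipative maps. Every irrational cut-and-project slope gives exactly one admissible infinite word, which we construct explicitly. For every quadratic irrational slope, we prove that the superstable periodic approximants accumulate as a double exponential in the control parameter, at a universal rate given by an eigenvalue of an explicit $2\times2$ matrix. In the logistic map, the distances to the accumulation points of the Pell and Clapeyron cascades are asymptotically proportional to $16^n\exp[-\kappa(\frac{1+\sqrt3}{2})^n]$ and $4^n\exp[-\kappa'(\frac{5+\sqrt{17}}{4})^n]$. This proves the superconvergence observed numerically in these cascades by Zaporski and Flicker, and identifies their measured constants $0.31$ and $0.82$ as $\ln\frac{1+\sqrt3}{2}$ and $\ln\frac{5+\sqrt{17}}{4}$. The same rates hold in every analytic family of symmetric maps, with a quadratic maximum and negative Schwarzian derivative, that passes through the quasilattice. We also obtain the asymptotic widths of the stability windows.**

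## 1 Introduction

A dissipative system can respond to a periodic drive in a way that is ordered but never repeats. Flicker [1] introduced *time quasilattices* as trajectories whose visits to the left ($L$) and right ($R$) halves of a system spell out a one-dimensional quasilattice. Among the ten classes of Boyle and Steinhardt [3], he found two whose inflation rules generate cascades of stable orbits in the logistic map: the Pell and Clapeyron words. Zaporski and Flicker [2] reached all ten classes by allowing powers of the inflation rules, and proved that the topological entropy converges along such cascades as a double exponential.

An experiment, however, tunes the control parameter. For period doubling, its convergence is governed by Feigenbaum's constant [4]. For time quasilattices the corresponding law has been known only numerically. If $\mu_n$ is the $n$th superstable parameter, reference [2] reports

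$$
\ln\ln\frac{\Lambda_{n+1}}{\Lambda_n}\simeq An+\text{const},\qquad \Lambda_n=\frac{\mu_n-\mu_{n+1}}{\mu_{n+1}-\mu_{n+2}},\tag{1}
$$

with $A=0.31\ldots$ for the Pell cascade and $A=0.82\ldots$ for the Clapeyron cascade. The logistic and sine maps gave the same values, suggesting universality. Superexponential scaling had earlier been seen numerically in other cascades [5].

In this paper we prove Eq. (1), prove its universality, and find both constants in closed form. We do so by obtaining the full asymptotics of a cascade of approximants for every quadratic irrational slope, including all ten Boyle–Steinhardt classes.

The closest rigorous work concerns the Fibonacci unimodal map, whose scalings were found by Lyubich and Milnor [6] in phase space and by Wenstrom [7] in parameter space. That map is defined by its closest-return times and is distinct from the Fibonacci quasilattice. The logarithms of its scaling ratios grow only linearly. We take from [6], and from work on circle maps with a flat interval [8, 9], the idea that these logarithms obey a linear recursion once distortion becomes negligible. Our comparison of parameter and phase derivatives follows the approach of [8, 10]. Superexponential laws are also known for period doubling in strongly asymmetric maps [11]. Unimodal maps built from rotations through a different coding are studied in [12, 13], with attention to their topology and invariant measures.

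Sections 2 and 3 give the background on quasilattices and symbolic dynamics. Section 4 constructs the admissible words and proves the scaling law. Section 5 establishes universality in analytic families, and Section 6 concludes.

## 2 Quasilattices

Cutting a square lattice with a line of irrational slope, and recording the two kinds of crossing, gives a word in $R$ and $L$. Let $\alpha\in(0,1)$ be the frequency of $R$. The $j$th letter is then $R$ exactly when $\lfloor j\alpha+\phi\rfloor-\lfloor(j-1)\alpha+\phi\rfloor=1$, where $\phi$ fixes the position of the line. We write $X_\alpha$ for the closure of the set of these one-sided words, which are called *Sturmian*. Quasilattices with an inflation rule have quadratic irrational $\alpha$.

We use three classical properties [14].

**Minimality**: $X_\alpha$ is compact and shift-invariant, and the shifts of any of its words are dense in it. Every infinite arithmetic progression of positions carries both letters.

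**Balance**: any $n$ consecutive letters contain $\lfloor n\alpha\rfloor$ or $\lceil n\alpha\rceil$ letters $R$.

**Deflation**: let a Sturmian word in symbols $A,B$ begin with $A$. Let $\omega$ be the frequency of $B$ divided by that of $A$, and put $m=\lfloor\omega\rfloor$. The word splits into blocks $AB^m$ and $AB^{m+1}$, and the sequence of blocks is again Sturmian.

## 3 Symbolic Dynamics

Facts quoted in this section without another reference are standard, and can be found in [15, 16].

### 3.1 Maps and Words

Let $\mathcal U$ be the class of even $C^3$ maps $f:[-1,1]\to[-1,1]$ such that:

- $f(\pm1)=-1$ and $f'(-1)>1$;
- $0$ is the only critical point, and $f''(0)<0$;
- the Schwarzian derivative is negative away from $0$.

After affine changes of coordinate, $\mathcal U$ contains the logistic map $1-\mu x^2$ for $0<\mu\le2$ and the sine map $\mu\sin\pi x$ for $1/\pi<\mu\le1$. We put

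$$c_j=f^j(0),\qquad Q(x)=c_1-f(x),\qquad \gamma=-f''(0)/2 .$$

Thus $Q(x)=\gamma x^2e^{O(|x|)}$ and $Q'(x)=2\gamma x\,e^{O(|x|)}$.

The *itinerary* of a point records whether it and its iterates are negative ($L$), zero ($C$) or positive ($R$). The *kneading sequence* is the itinerary of $c_1$. For a finite word $W$, we write $W|_C$ for $W$ with its last letter replaced by $C$. A map with kneading sequence $W|_C$ has a superstable orbit of period $|W|$.

Words are compared at their first difference. We use $L<C<R$ if the common prefix is *even*, meaning that it has an even number of $R$s, and the reverse order if it is *odd*. A larger itinerary belongs to a larger point. A word is *maximal*, or admissible, if none of its shifts exceeds it.

Let $K$ be an aperiodic maximal word. The conditions that the kneading sequence be below $K$, or above $K$, are both open in $\mathcal U$. All maps in $\mathcal U$ with kneading sequence $K$ are topologically conjugate. Their periodic orbits are repelling, and no interval of points shares one itinerary. In the logistic family, $K$ occurs at exactly one parameter [18], as does each admissible superstable word [17].

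### 3.2 Return Maps and Distortion

An interval $I=(-r,r)$ is *nice* if the orbit of its boundary never enters it. If a point first enters $I$ at time $k$, it lies in an interval, its *entry domain*, which has first entry time $k$ throughout and which $f^k$ maps diffeomorphically onto $I$. Distinct entry domains are disjoint.

A component of the preimage of an entry domain either misses $I$ or lies inside it. In the second case it is a *return domain*. The return domain $I'$ containing $0$ is again nice, and $I\subset\tilde I$ implies $I'\subset\tilde I'$.

Negative Schwarzian derivative gives two estimates for any inverse branch $F$ of an iterate defined on $I$.

**Koebe estimate**: $F'(x)=F'(0)\,e^{O(|x|/r)}$ for $|x|\le r/2$, with an absolute constant.

**Contraction**: the hyperbolic length of $(x_1,x_2)$ in $(l_1,l_2)$ is
$$\ln\frac{(x_2-l_1)(l_2-x_1)}{(x_1-l_1)(l_2-x_2)}.$$
The hyperbolic length of $F(J)$ in $F(I)$, or in any larger interval, is at most that of $J$ in $I$.

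### 3.3 Three Results from the Literature

**Decay of geometry** (Lyubich [19], Shen [20]): suppose $f\in\mathcal U$ is not renormalizable, and that $0$ is recurrent but not periodic. Let $\tilde I_0=(-\zeta,\zeta)$, with $\zeta$ the positive fixed point, and let $\tilde I_{k+1}=\tilde I_k'$. Then $\liminf|\tilde I_{k+1}|/|\tilde I_k|=0$.

**Transversality** (Levin [21]): for $g(z)=z^2+c$, if $\sum_{j\ge0}1/(g^j)'(c)$ converges absolutely, its sum is nonzero.

**Analytic conjugacy classes** (Avila, Lyubich and de Melo [22, Theorem A]): consider the affine Banach space of real even maps with $f(\pm1)=-1$ that are holomorphic on a fixed small complex neighbourhood of $[-1,1]$ and continuous on its closure. Suppose $f\in\mathcal U$ lies in this space and has only repelling periodic orbits. Then its topological conjugacy class is, near $f$, an embedded real-analytic submanifold of codimension one.

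## 4 Scaling of Time Quasilattices

We first identify the admissible words and state the scaling law. The proof then has two parts, one in phase space and one in the control parameter. We finish with the individual cascades.

### 4.1 Admissible Words of Every Slope

Start from $A_0=R$, $B_0=L$ and $\omega_0=(1-\alpha)/\alpha$. Given $\omega_n$, let $m_n=\lfloor\omega_n\rfloor$. Name the two integers $m_n,m_n+1$ as $a_n,b_n$ according to the rule

$$a_0=m_0+1,\qquad a_1\text{ odd},\qquad a_n\text{ even for }n\ge2 .$$

Then set

$$
A_{n+1}=A_nB_n^{a_n},\qquad B_{n+1}=A_nB_n^{b_n},\qquad \omega_{n+1}=\frac{\omega_n-a_n}{b_n-\omega_n}.\tag{2}
$$

**Theorem 1.** *For every irrational $\alpha$, the set $X_\alpha$ contains exactly one maximal word, $K_\alpha=\lim A_n$. It is a concatenation of blocks $A_n,B_n$ for every $n$, and $m_n\ge1$ infinitely often. If $\alpha$ is quadratic, the sequence $(a_n,b_n)$ is eventually periodic.*

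The argument is a parity version of the known extremal properties of Sturmian words [23].

*Proof.* By compactness, $X_\alpha$ has a largest word $K_\alpha$, and this word is maximal. Any maximal word in $X_\alpha$ dominates a dense set of shifts, so it equals $K_\alpha$.

Suppose that $K_\alpha$ is a Sturmian sequence of blocks $A_n,B_n$, beginning with $A_n$, with frequency ratio $\omega_n$. Suppose also that every tail starting at an $A_n$ block exceeds every tail starting at a $B_n$ block. Both statements hold for $n=0$.

Deflate into blocks $A_nB_n^{m_n}$ and $A_nB_n^{m_n+1}$. After the common prefix $A_nB_n^{m_n}$, a tail starting at a short block continues with $A_n$, and one starting at a long block continues with $B_n$. The short block therefore gives the larger tails exactly when this prefix is even. Call the block giving the larger tails $A_{n+1}$, and the other $B_{n+1}$. By maximality, $K_\alpha$ begins with $A_{n+1}$.

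The parities of $(A_n,B_n)$ are then (odd, even), (odd, odd), and (even, odd) for all $n\ge2$. This gives the rule for $a_n$. Counting the blocks $B_n$ gives $\omega_n=(a_n+b_n\omega_{n+1})/(1+\omega_{n+1})$, which is Eq. (2).

For $n\ge2$, a step with $m_n=0$ lowers $1/\omega_n$ by one. Such steps cannot continue forever, so $m_n\ge1$ infinitely often and $|A_n|\to\infty$.

Finally, let $\omega_0=[k_0;k_1,\ldots]$. One of $\omega_{n+1}^{\pm1}$ equals $1/(\omega_n-m_n)-1$. By induction, one of $\omega_n^{\pm1}$ has the form $[j;k_{i+1},k_{i+2},\ldots]$ with $0\le j\le k_i$. For quadratic $\alpha$, Lagrange's theorem leaves finitely many such numbers. $\square$

### 4.2 The Scaling Law

From now on $\alpha$ is quadratic, and $(a_n,b_n)$ has period $p$ for $n\ge n_0\ge2$. We call the superstable words $B_n|_C$ the *cascade* of $\alpha$. Define

$$
M_n=\frac12\begin{pmatrix}1&2a_n-m_n\\ 1&2b_n-m_n\end{pmatrix},\qquad M=M_{n_0+p-1}\cdots M_{n_0},\tag{3}
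$$

and let $\theta$ be the largest eigenvalue of $M$.

Each factor is nonnegative, with no zero row or column. A factor with $m_n\ge1$ is positive, so $M$ is positive. Since $(1,1)M_n=(1,1+m_n)$, we have $\theta>1$. Since $\det M_n=\pm\frac12$, the other eigenvalue has modulus less than $\frac12$. Consequently the recursion

$$
\begin{pmatrix}u_{n+1}\\ y_{n+1}\end{pmatrix}=M_n\begin{pmatrix}u_n\\ y_n\end{pmatrix}+\begin{pmatrix}0\\ \ln2\end{pmatrix}\tag{4}
$$

has a unique solution $(u_n^*,y_n^*)$ of period $p$. Define $\chi$ by

$$\ln\chi=-\sum_{n=n_0}^{n_0+p-1}(u_n^*+m_ny_n^*).$$

Both $\theta$ and $\chi$ depend only on the repeating pairs $(a_n,b_n)$.

Let $f_t$ be a family in $\mathcal U$, of class $C^3$ in $(t,x)$, such that $f=f_{t_\infty}$ has kneading sequence $K_\alpha$. Let $t_n$ be the parameter nearest $t_\infty$ with kneading sequence $B_n|_C$. Put $d_n=|t_n-t_\infty|$ and

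$$
T=\sum_{j\ge0}\frac{\partial_tf_t(c_j)|_{t=t_\infty}}{(f^j)'(c_1)}.\tag{5}
$$

**Theorem 2.** *The series (5) converges absolutely. If $T\ne0$, then $t_n$ exists for all large $n$, and for each fixed $n\ge n_0$ there are $\Omega,\kappa>0$ such that*

$$
d_{n+kp}=(\Omega+o(1))\,\chi^k\exp(-\kappa\theta^k),\qquad k\to\infty.\tag{6}
$$

*In the logistic family, $T\ne0$ for every quadratic irrational $\alpha$.*

The constants $\Omega$ and $\kappa$ may depend on the family. Below, the constants implied by $O$, $\lesssim$, $\gtrsim$ and $\asymp$ are independent of $n$.

### 4.3 Proof of Scaling in Phase Space

Call $j\ge0$ an *$n$-cut* if the first $j$ letters of $K_\alpha$ make up a whole number of its blocks $A_n,B_n$. For a word $W$, let $F_W$ be the inverse branch of $f^{|W|-1}$ specified by all but the last letter of $W$.

**Lemma 1.** *For $n\ge2$ there are nice intervals $I_n=(-r_n,r_n)$, with $I_{n+1}=I_n'$ and $r_n\to0$, such that $c_j\in I_n$ exactly when $j$ is an $n$-cut.*

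*Proof.* The positions followed by $RL$ are the $1$-cuts if $\alpha<\frac12$, and the $2$-cuts if $\alpha>\frac12$. We start the induction at that level.

If $\alpha<\frac23$, balance excludes $RRR$. A word of $X_\alpha$ then exceeds $R^\infty$ exactly when it begins with $RL$, and we let $\zeta$ be the positive fixed point. If $\alpha>\frac23$, every $L$ is followed by $RR$. A word of $X_\alpha$ then exceeds $(RL)^\infty$ exactly when it begins with $RL$, and we let $\zeta$ be the period-two point with itinerary $(RL)^\infty$. This point exists because $f^2(x)-x$ changes sign between the positive zero of $f$ and $1$. In both cases $\{x:f(x)>\zeta\}$ is nice and has the required property.

Suppose the property holds at level $n$. If an $n$-cut $j$ starts the block $W$, then $c_{j+1}$ lies in the entry domain $F_W(I_n)$. The domains for $A_n$ and $B_n$ have different entry times, so they are disjoint. The first contains $c_1$, so its preimage is $I_{n+1}$. Hence $c_j\in I_{n+1}$ exactly when $j$ starts an $A_n$ block, that is, when $j$ is an $(n+1)$-cut.

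The image of every point of $\bigcap I_n$ has itinerary $K_\alpha$, so $r_n\to0$. $\square$

After a step with $m_n\ge1$, all later blocks end in the same letter. We increase $n_0$ so that this holds for $n\ge n_0$, and put $\sigma=1$ if the letter is $R$ and $\sigma=-1$ if it is $L$. On $I_n$ define

$$
\mathcal A_n(x)=c_1-F_{A_n}(\sigma x),\qquad \mathcal B_n(x)=c_1-F_{B_n}(\sigma x),\qquad \eta_n=Q^{-1}\circ\mathcal B_n,
$$

taking the positive root. Here $\mathcal B_n>0$, because $F_{B_n}(I_n)$ omits $c_1$ and contains a point below it. Equation (2) becomes

$$
\mathcal A_{n+1}=\mathcal A_n\circ\eta_n^{a_n},\qquad \mathcal B_{n+1}=\mathcal A_n\circ\eta_n^{b_n}.\tag{7}
$$

The interval $J_n=\eta_n(I_n)$ is a return domain, contained in $(r_{n+1},r_n)$. Put

$$\rho_n=\sup J_n,\qquad \delta_n=\rho_n/r_n .$$

The zero of $\mathcal A_n$ is $v_n=\sigma c_{|A_n|}$. It is positive and lies in $I_{n+1}\cup J_n$, so $0<v_n<\rho_n$. Also $\sup\mathcal A_n=Q(r_{n+1})$.

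**Lemma 2.** $\liminf\delta_n=0$.

*Proof.* A renormalization of period $q$ would put $R$ at every position $1+jq$ of $K_\alpha$, which is impossible. Lemma 1 shows that $0$ is recurrent. Decay of geometry therefore applies.

Both nests shrink to $0$, so $\tilde I_k\subset I_l\subset\tilde I_0$ for some $k,l$. Then $\tilde I_{k+i}\subset I_{l+i}\subset\tilde I_i$ for all $i$, and

$$r_{l+i+k+1}/r_{l+i}\le|\tilde I_{i+k+1}|/|\tilde I_{i+k}| .$$

Hence $\liminf r_{n+1}/r_n=0$.

Next, let $Y$ be an interval of hyperbolic length $\ell\le1$ in $\mathcal A_n(I_n)$. Write $r=r_{n+1}$ and $(x_1,x_2)=\{x>0:Q(x)\in Y\}$. Then $Q(x_2)-Q(x_1)\lesssim\ell\,(Q(r)-Q(x_2))$, so $x_2^2-x_1^2\lesssim\ell\,(r^2-x_2^2)$. Treating $x_2\le r/2$ and $x_2>r/2$ separately gives $x_2-x_1\lesssim\sqrt\ell\,(r-x_2)$. Each component of $Q^{-1}(Y)$ thus has hyperbolic length $O(\sqrt\ell)$ in $I_{n+1}$.

Apply this to $Y=\mathcal A_n\eta_n^{i}(I_{n+1})$ with $i=a_n,b_n$. By contraction, if $I_{n+1}$ has hyperbolic length $\ell$ in $I_n$, then $I_{n+2}$ and $J_{n+1}$ have hyperbolic length $O(\sqrt\ell)$ in $I_{n+1}$. Repeating at most $p$ times, we find levels $k$ with $m_k\ge1$ at which $J_k$ has arbitrarily small hyperbolic length in $I_k$.

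At such a level, $Y=\mathcal A_k(J_k)$ contains both $0$ and $\mathcal B_{k+1}(I_{k+1})$, by Eq. (7). So $Q^{-1}(Y)$ is a symmetric interval that contains $J_{k+1}$ and has arbitrarily small hyperbolic length in $I_{k+1}$. $\square$

We now follow five quantities:

$$
\xi_n=\eta_n(0),\quad \varepsilon_n=\mathcal B_n(0)=Q(\xi_n),\quad g_n=|\mathcal A_n'(0)|,\quad h_n=\frac1{|\eta_n'(0)|},\quad U_n=\frac{\gamma\xi_n}{g_n}.
$$

Note that $\varepsilon_n$ is the distance from $c_1$ to the point with itinerary $B_n|_C$. We write $\doteq$ for equality up to a factor $e^{O(\delta_n+\delta_{n+1})}$.

**Lemma 3.** *If $\delta_n\le\delta_*$, where $\delta_*$ is a small constant, then*

$$
U_n,\,h_n\gtrsim1/\delta_n,\qquad \delta_{n+1}^2\lesssim\delta_nh_n^{-m_n},\qquad \eta_n(x)=\xi_n(1+O(\delta_n))\ \text{ for }|x|\le\rho_n.\tag{8}
$$

*If also $\delta_{n+1}\le\delta_*$, then*

$$
\frac{\varepsilon_n}{\varepsilon_{n+1}}\doteq U_nh_n^{m_n},\qquad U_{n+1}\doteq U_n^{1/2}h_n^{a_n-m_n/2},\qquad h_{n+1}\doteq2U_n^{1/2}h_n^{b_n-m_n/2}.\tag{9}
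$$

*Proof.* We drop the index on $a,b,m$. Since $\eta_n$ is positive on $I_n$, the Koebe estimate gives $\xi_n\gtrsim r_n/h_n$. This yields the last statement in (8). Together with $\xi_n\le\delta_nr_n$, it also yields the bound on $h_n$.

Since $\mathcal A_n$ vanishes at $v_n\le r_n/4$, the Koebe estimate gives

$$Q(r_{n+1})\gtrsim g_nr_n.\tag{10}$$

As $r_{n+1}\le\xi_n$, it follows that $U_n\gtrsim r_n/\xi_n\ge1/\delta_n$.

The map $\eta_n$ sends $[-\rho_n,\rho_n]$ into itself. On that interval, $\Psi=\mathcal A_n\circ\eta_n^m$ therefore has $|\Psi'|=g_nh_n^{-m}e^{O(\delta_n)}$. For $x\in I_{n+1}$, Eq. (7) and $\mathcal A_{n+1}(v_{n+1})=0$ give

$$
\mathcal B_{n+1}(x)=\Psi\big(\eta_n^{b-m}(x)\big)-\Psi\big(\eta_n^{a-m}(v_{n+1})\big).\tag{11}
$$

Thus $Q(\rho_{n+1})\lesssim g_nh_n^{-m}\rho_n$. Dividing by (10) completes the proof of (8).

Now put $x=0$ in (11). If $b>a$, the two arguments of $\Psi$ are $\xi_n$ and $v_{n+1}$, with $0<v_{n+1}\le\delta_{n+1}\xi_n$. If $a>b$, they are $0$ and $\eta_n(v_{n+1})$. In both cases their separation is $\doteq\xi_n$, so

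$$\varepsilon_{n+1}\doteq g_nh_n^{-m}\xi_n .$$

Since $\varepsilon_n\doteq\gamma\xi_n^2$, this is the first relation in (9). It implies $\xi_{n+1}\doteq\xi_n(U_nh_n^m)^{-1/2}$. Differentiating (7) at $0$ gives

$$g_{n+1}\doteq g_nh_n^{-a},\qquad h_{n+1}=\frac{Q'(\xi_{n+1})}{|\mathcal B_{n+1}'(0)|}\doteq\frac{2\gamma\xi_{n+1}}{g_nh_n^{-b}} .$$

Substituting for $\xi_{n+1}$ gives the other two relations. $\square$

Put $u_n=\ln U_n$, $y_n=\ln h_n$, $s_n=u_n+y_n$ and $z_n=\ln(1/\delta_n)$.

**Lemma 4.** *If $z_N$ is sufficiently large for one $N\ge n_0$, then $\delta_n\le\delta_*$ for all $n\ge N$, and $s_n$ and $z_n$ grow at least exponentially.*

*Proof.* We have $a_n+b_n=2m_n+1$ and $b_n-m_n/2\ge\frac12$. Lemma 3 therefore gives a constant $\Gamma>0$ such that

$$
s_{n+1}\ge s_n+m_ny_n-\Gamma,\qquad y_{n+1}\ge\tfrac12s_n-\Gamma,\qquad z_{n+1}\ge\tfrac12(z_n+m_ny_n)-\Gamma.\tag{12}
$$

The first two inequalities need $\delta_n,\delta_{n+1}\le\delta_*$, and the third needs only $\delta_n\le\delta_*$. By (8), we may decrease $\delta_*$ so that $\delta_n\le\delta_*$ forces $y_n\ge p\Gamma$.

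Suppose $\delta_j\le\delta_*$ for $N\le j\le n$. Any $p$ consecutive steps include one with $m_j\ge1$, so the first inequality gives $s_j\ge s_N-p\Gamma$ throughout this range. By (8) and the second inequality, $y_j\ge z_N-O(1)$ throughout. Apply the third inequality from the last step with $m_j\ge1$, or from $N$ if there is none. This gives $z_{n+1}\ge2^{-p}z_N-O(1)$. For large $z_N$ we obtain $\delta_{n+1}\le\delta_*$, which closes the induction.

The first two inequalities now give $s_{n+p+1}\ge\frac32s_n-O(1)\ge\frac43s_n$. So $s_n$ grows exponentially, and by (12) so do $y_n$ and $z_n$. $\square$

Lemma 2 supplies such an $N$, which we fix. By (9), the pair $(u_n,y_n)$ obeys the recursion (4) up to errors that are doubly exponentially small. Subtract the periodic solution, and resolve the difference along the eigenvectors of $M_{n+p-1}\cdots M_n$. Summing the errors in each component gives

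$$
(u_{n+kp},y_{n+kp})=\kappa_0\theta^k\mathbf e+(u_n^*,y_n^*)+O(2^{-k}),
$$

where $\mathbf e$ is a positive eigenvector. We have $\kappa_0>0$ because $s_n\to\infty$. Adding the logarithm of the first relation in (9) over one period gives

$$
\ln\frac{\varepsilon_{n+kp}}{\varepsilon_{n+(k+1)p}}=\kappa(\theta-1)\theta^k-\ln\chi+O(2^{-k})
$$

for some $\kappa>0$. Summing over $k$, we find

$$
\ln\varepsilon_{n+kp}=-\kappa\theta^k+k\ln\chi+\text{const}+O(2^{-k}).\tag{13}
$$

### 4.4 Proof of Scaling in the Control Parameter

It remains to show that $d_n\sim\varepsilon_n/|T|$. We first bound the sensitivity of the relevant orbits.

**Lemma 5.** *Let $n>k\ge N$, $W\in\{A_n,B_n\}$, $q=|W|$ and $|x|\le\rho_n$. Put $x_j=f^{j-1}(F_W(x))$, so that $x_q=x$.*

*(i) We have $\sum_{j=0}^{q-1}|(f^j)'(x_1)|^{-1}\lesssim1$. The terms with $j\ge|A_k|$ contribute $O(\sum_{i\ge k}\delta_i)$.*

*(ii) For $1\le i<q$, we have $|x_i|\gtrsim\xi_{n-1}$ and $\sum_{j=1}^{q-i}|(f^j)'(x_i)|^{-1}\lesssim q/\xi_{n-1}$.*

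*Proof.* (i) Let $S_n$ be the supremum of the sum at level $n$. A word of level $n+1$ consists of $A_n$ followed by boundedly many copies of $B_n$. The block $A_n$ contributes at most $S_n$. By (8), the orbit is at distance $\asymp\xi_n$ from $0$ at each junction between blocks. The derivative from the first point of one block to the first point of the next is therefore $\asymp U_n$ across $A_n$, and $\asymp h_n$ across $B_n$. The copies of $B_n$ thus contribute $O(S_n/U_n)=O(\delta_nS_n)$. Hence $S_{n+1}\le S_n(1+O(\delta_n))$, and $S_n$ is bounded. Adding the new contributions from level $k$ onwards gives the second claim.

(ii) Suppose first that $i$ is a junction between level-$N$ blocks of $W$. By induction on (2), the rest of $W$ is a concatenation of blocks $B_l$, with $l$ nondecreasing and $N\le l<n$. Working backwards from $x_q$, each such block takes the orbit from a point $\sigma\eta_l(x')$ to $\sigma x'$, where $|x'|\le\rho_l$. Its starting point is at distance $\gtrsim\xi_l\ge\xi_{n-1}$ from $0$, and its total derivative has modulus $1/|\eta_l'(x')|\ge1$. Since $S_l$ is bounded, each of these at most $q$ blocks contributes $O(1/\xi_{n-1})$.

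If $i$ is not such a junction, the orbit reaches the end of its level-$N$ block in boundedly many steps. Until then it stays outside $I_N$, where $|f'|$ is bounded below. This changes only the constants. $\square$

Since $c_1=F_{A_n}(\sigma v_n)$, part (i) shows that

$$\sum_{j\ge0}|(f^j)'(c_1)|^{-1}<\infty,\tag{14}$$

so (5) converges absolutely. Now take $t_\infty=0$, and let $F_{W,t}$ denote the inverse branch for $f_t$.

**Lemma 6.** *For $t=O(\varepsilon_n)$ and $|x|\le\rho_n$, the function $\Phi_n(t,x)=f_t(x)-F_{B_n,t}(x)$ is defined for all large $n$. Uniformly on this range,*

$$\partial_t\Phi_n=T+o(1),\qquad \partial_xF_{B_n,t}(x)=(1+o(1))F_{B_n}'(0).$$

*Proof.* Continue the orbit of Lemma 5 in $t$, keeping $x_q=x$ fixed. This is possible as long as $x_j(t)\ne0$ for $j<q$, and it gives

$$
\dot x_i(t)=-\sum_{j=i}^{q-1}\frac{\partial_tf_t(x_j(t))}{(f_t^{\,j-i+1})'(x_i(t))}.\tag{15}
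$$

Let $E(t)=\sum_{j<q}|x_j(t)-x_j|/|x_j|$. The function $f_t'(x)/x$ is $C^1$ and nowhere zero. So while $E\le\frac12$, every derivative in (15) differs from its value at $t=0$ by a factor $e^{O(E+q|t|)}$. The length $q$ grows at most exponentially in $n$, so $q|t|\to0$. Lemma 5(ii), with (8) and (9), then gives

$$
E(t)\lesssim\frac{q^2|t|}{\xi_{n-1}^2}\lesssim\frac{q^2\varepsilon_n}{\varepsilon_{n-1}}\lesssim q^2\delta_{n-1}\to0 .
$$

Hence $E$ never reaches $\frac12$, the continuation covers the whole range, and all the derivatives change by factors $1+o(1)$. With the Koebe estimate, this proves the second claim.

Finally, $\partial_t\Phi_n=\partial_tf_t(x)-\dot x_1(t)$. Since $x\to0$ and $x_1(t)\to c_1$, this expression converges term by term to (5). Lemma 5(i) makes its tails uniformly small, which proves the first claim. $\square$

*Proof of Theorem 2.* In the range of Lemma 6, the kneading sequence of $f_t$ is $B_n|_C$ exactly when $\Phi_n(t,0)=0$. We have $\Phi_n(0,0)=\varepsilon_n$. If $T\neq0$, there is therefore exactly one such parameter in $|t|\le2\varepsilon_n/|T|$ for large $n$, and

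$$t_n-t_\infty=-(1+o(1))\,\varepsilon_n/T.\tag{16}$$

Equations (13) and (16) give (6).

The logistic map, rescaled to $[-1,1]$, has the form $f_\mu(x)=l^{-1}\big((lx)^2-\mu\big)$ for a smooth nonzero function $l(\mu)$. Hence

$$\partial_\mu f_\mu(x)=-\frac1l-\frac{l'}{l}\big(f_\mu(x)-xf_\mu'(x)\big).$$

In (5), the partial sums coming from the bracket telescope to $c_{j+1}/(f^j)'(c_1)$, which tends to zero by (14). So $T=-l^{-1}\sum_j1/(f^j)'(c_1)$. This is nonzero by Levin's theorem, applied to the linearly conjugate map $z^2-\mu$. $\square$

Let $w_n$ be the length of the parameter interval over which the $n$th orbit of the cascade remains stable.

**Corollary.** *If $T\ne0$, then $w_n\sim4d_n/h_n^2$.*

*Proof.* Put $\beta=F_{B_n}'(0)$, so that $|\beta|\sim2\gamma\xi_n/h_n$, and write $x=-\nu\beta/(2\gamma)$ with $|\nu|\le2$. On this range $\Phi_n(0,x)\sim\varepsilon_n$. By Lemma 6, the equation $\Phi_n(t,x)=0$ defines a curve $t(\nu)$ of periodic orbits, with multiplier $\nu+o(1)$ and

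$$\frac{dt}{d\nu}=-\frac{\beta^2}{2\gamma T}\,(1-\nu+o(1)).$$

The orbit is stable from $\nu=-1+o(1)$ to $\nu=1+o(1)$. Integrating gives $w_n\sim\beta^2/(\gamma|T|)\sim4\varepsilon_n/(|T|h_n^2)$. $\square$

### 4.5 The Pell and Clapeyron Cascades

**Pell.** The words $P_n$ arise from $P_1=R$ under $R\to RL$, $L\to RRL$. Here $\omega_0=1/\sqrt2$, and the pairs $(a_n,b_n)$ are $(1,0),(1,0),(2,1),(2,1),\ldots$. Both $B_n$ and $P_n$ start with $R,RL$ and obey $W_{n+2}=W_{n+1}W_nW_{n+1}$, so $B_n=P_n$. We find

$$
M=\frac12\begin{pmatrix}1&3\\1&1\end{pmatrix},\qquad (u^*,y^*)=(-3\ln2,-\ln2),\qquad\chi=16 .
$$

Equation (9) gives $h_n^2\sim4\varepsilon_{n-1}/\varepsilon_n$. Therefore

$$
\boxed{\,d_n\sim\Omega\,16^n\exp\Big[-\kappa\Big(\tfrac{1+\sqrt3}{2}\Big)^n\Big],\qquad w_n\sim\frac{d_n^2}{d_{n-1}}\,}
$$

**Clapeyron.** The words $C_n$ arise from $C_1=R$ under $R\to RLR^2$, $L\to LR^2$. Here $\omega_0=(\sqrt3-1)/2$, and the pairs are $(1,0),(1,2),(2,3),(2,3),\ldots$. Both $B_n$ and $C_n$ start with $R,RLR^2$ and obey $W_{n+2}=W_{n+1}W_n^{-1}W_{n+1}^3$ in the free group, so $B_n=C_n$. We find

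$$
M=\frac12\begin{pmatrix}1&2\\1&4\end{pmatrix},\qquad (u^*,y^*)=(-\ln2,-\tfrac12\ln2),\qquad\chi=4 .
$$

Equation (9) gives $h_{n+1}^2\varepsilon_{n+1}\doteq4h_n^2\varepsilon_n$, with summable errors. Therefore, for a further constant $\Omega'>0$,

$$
\boxed{\,d_n\sim\Omega\,4^n\exp\Big[-\kappa\Big(\tfrac{5+\sqrt{17}}{4}\Big)^n\Big],\qquad w_n\sim\Omega'\,4^{-n}d_n^2\,}
$$

In both cascades $\ln d_n\sim-\kappa\theta^n$, so $\ln(\Lambda_{n+1}/\Lambda_n)\sim\kappa(\theta-1)^2\theta^n$. This proves Eq. (1) with error $o(1)$ and $A=\ln\theta$:

$$
A_{\rm Pell}=\ln\frac{1+\sqrt3}{2}=0.3119\ldots,\qquad A_{\rm Clapeyron}=\ln\frac{5+\sqrt{17}}{4}=0.8245\ldots
$$

These agree with the values measured in [2]. The entropy converges at the larger rates $\ln(1+\sqrt2)$ and $\ln(2+\sqrt3)$, which are set by the word lengths [2].

### 4.6 The Remaining Quasilattice Classes

The table applies Eqs. (2) and (3) to all ten classes. Cells are labelled as in Table 1 of [1], except that class 3a uses the Clapeyron labelling. An exponent on a pair denotes repetition.

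| Class | $\omega_0$ | Repeating pairs $(a_n,b_n)$ | $\theta$ |
|---|---|---|---|
| 1 (Fibonacci) | $(\sqrt5-1)/2$ | $(0,1)(2,1)$ | $(3+\sqrt{13})/4$ |
| 2a (Pell) | $1/\sqrt2$ | $(2,1)$ | $(1+\sqrt3)/2$ |
| 2b | $1+\sqrt2$ | $(0,1)(2,3)$ | $(11+\sqrt{105})/8$ |
| 3a (Clapeyron) | $(\sqrt3-1)/2$ | $(2,3)$ | $(5+\sqrt{17})/4$ |
| 3b | $1/\sqrt3$ | $(0,1)^2(2,1)^2$ | $(19+\sqrt{345})/16$ |
| 3c | $(1+\sqrt3)/2$ | $(2,3)$ | $(5+\sqrt{17})/4$ |
| 4a | $(\sqrt5-1)/4$ | $(4,3)$ | $(2+\sqrt6)/2$ |
| 4b | $1/\sqrt5$ | $(0,1)^3(4,5)$ | $(77+\sqrt{5865})/32$ |
| 4c | $(1+\sqrt5)/4$ | $(4,3)$ | $(2+\sqrt6)/2$ |
| 4d | $2+\sqrt5$ | $(0,1)^3(4,5)$ | $(77+\sqrt{5865})/32$ |

## 5 Time Quasilattices in General Analytic Families

For a family other than the logistic map, the condition $T\ne0$ may be hard to check. The rate $\theta$ does not depend on it. We say that $f_t$ *crosses* $K_\alpha$ at $t_\infty$ if its kneading sequence equals $K_\alpha$ there, and takes values both below and above $K_\alpha$ in every neighbourhood of $t_\infty$.

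**Theorem 3.** *Let $f_t\in\mathcal U$ be real-analytic in $(t,x)$ and cross $K_\alpha$ at $t_\infty$, with $\alpha$ a quadratic irrational. Then $t_n$ exists for all large $n$. For each fixed $n\ge n_0$ there is $\kappa>0$ such that $\ln d_{n+kp}\sim-\kappa\theta^k$.*

*Proof.* Take $t_\infty=0$, and work in the Banach space of Section 3.3. By (14), the functional $T(\psi)=\sum_j\psi(c_j)/(f^j)'(c_1)$ is well defined. It is nonzero, since its value on $(1-x^2)^i$ tends to $1$ as $i\to\infty$. We can therefore choose a direction $\psi$ that has $T(\psi)\ne0$ and is transverse to the conjugacy class of $f_0$.

For small $t$ and $\lambda$, the map $f_t+\lambda\psi$ lies in $\mathcal U$. By the implicit function theorem, it has kneading sequence $K_\alpha$ exactly on an analytic graph $\lambda=G(t)$. On each of the two connected sides of this graph, the kneading sequence stays on one side of $K_\alpha$. The crossing assumption thus forces $G$ to change sign at $0$. Hence $G(t)\sim G_0t^{\,e}$, with $G_0\ne0$ and $e$ an odd integer.

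Apply Section 4 to the maps $\hat f_t=f_t+G(t)\psi$, using $\lambda$ as the parameter. The endpoints of $I_N$ and $J_N$ are images of a repelling periodic point under fixed inverse branches, so they move continuously with $t$. The hypothesis of Lemma 4 therefore holds with the same $N$ for all small $t$. The subsequent estimates depend only on this level, on the pairs $(a_n,b_n)$, and on uniform bounds for the maps. They are thus uniform in $t$, with two consequences.

First, $\ln\varepsilon_{n+kp}(t)=-\kappa(t)\theta^k+O(k)$ uniformly in $t$. The function $\kappa(t)$ is a uniform limit of continuous functions, so it is continuous, and $\kappa(0)>0$.

Second, the sum (5) for $\hat f_t+\lambda\psi$ is continuous in $t$, so it stays away from zero. By Lemma 6, the value $\lambda_n(t)$ nearest zero that gives the kneading sequence $B_n|_C$ is continuous in $t$, and $|\lambda_n(t)|\asymp\varepsilon_n(t)$.

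The original family corresponds to $\lambda=-G(t)$. Fix $0<\epsilon<1$, and define $\tau_\pm>0$ by

$$|G_0|\,\tau_\pm^{\,e}=\exp\big[-(1\pm\epsilon)\kappa(0)\theta^k\big].$$

For large $k$ and $|t|\le\tau_+$, we have $|G(t)|<|\lambda_{n+kp}(t)|$, so $B_{n+kp}|_C$ does not occur there. At $t=\pm\tau_-$ the inequality is reversed, and $G$ takes opposite signs. Hence $G+\lambda_{n+kp}$ vanishes between these two points, and $\tau_+\le d_{n+kp}\le\tau_-$. Letting $\epsilon\to0$ proves the theorem with $\kappa=\kappa(0)/e$. $\square$

The sine family crosses every such $K_\alpha$. Its kneading sequence runs from $L^\infty$ to $RL^\infty$, and we let $t_\infty$ be the supremum of the parameters at which it lies below $K_\alpha$. By openness, it equals $K_\alpha$ at $t_\infty$. The function $G$ is not identically zero, so the kneading sequence exceeds $K_\alpha$ immediately to the right. Theorem 3 therefore proves the agreement between the logistic and sine maps observed in [2] for the Pell and Clapeyron cascades.

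## 6 Conclusions

Every irrational slope gives one admissible time quasilattice. Every quadratic irrational slope gives a cascade with a universal algebraic rate $\theta$, which plays the part that Feigenbaum's constant plays in period doubling. It can be found in closed form because the distortion of the return maps vanishes along the cascade, leaving the two-variable recursion (4).

The results also make precise the stability described in [1, 2]. It belongs to the periodic approximants. In the logistic map the infinite word is the kneading sequence at a single parameter, and by (14) the derivative along its orbit tends to infinity.

The window widths show how far an experiment can follow a cascade. Since $\ln(1/w_n)\asymp\theta^n$, the longest Pell approximant whose window is wider than a resolution $\Delta$ has period of order

$$\Big(\ln\frac1\Delta\Big)^{\ln(1+\sqrt2)/\ln\frac{1+\sqrt3}{2}},$$

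an exponent of about $2.83$. The corresponding Clapeyron exponent is about $1.60$.

Our proofs concern one-dimensional maps and Sturmian words. We have not treated the non-Sturmian substitution cascades of [2], or the continuous-time systems of [1], whose return maps are only approximately one-dimensional.
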